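\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\Bal{\mathcal{V}_d^{Bal}}

\title{Shortest paths and bijections for toroidal maps\\ of prescribed essential girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fusy and L\'ev\^eque proved that, for every $d\geq 1$, toroidal maps of essential girth $d$ whose root-face is bounded by a maximal $d$-angle are in bijection with balanced unicellular mobiles, with control on the face-degrees. We give a short and self-contained proof. The canonical orientation behind the bijection is read off from a distance function on the corners of the map, the cost of a walk being its length plus $d$ times its turning number. The girth condition excludes cycles of negative cost, and the orientation is balanced because a simple non-contractible curve on the flat torus has turning number zero. A single argument covers all values of $d$ and all face-degrees. The bijections for bipartite maps and for $d$-angulations follow by specialization.
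\end{abstract}

\section{Introduction}

Many of the counting formulas for planar maps that go back to Tutte~\cite{Tu63} are now explained by bijections with decorated trees~\cite{Sc98,BDG04}. Bernardi and Fusy~\cite{BF12,BF12b} gave a common framework for families defined by their girth and face-degrees. One first equips each map with a canonical weighted orientation, and then applies a general bijection between oriented maps and trees called mobiles, derived from~\cite{Be07,BC11}.

On the torus the relevant parameter is the \emph{essential girth}, that is, the girth of the universal cover. The orientation must now satisfy a global condition along non-contractible cycles, called balancedness. Despr\'e, Gon\c{c}alves and L\'ev\^eque~\cite{DGL17} used this condition to encode essentially simple triangulations. Fusy and L\'ev\^eque~\cite{FL} then obtained a bijection for every essential girth $d\geq1$ and arbitrary face-degrees.

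Their proof, the only one we know of, has several stages. For $d$-angulations, four extremely unbalanced orientations are constructed by a Hall-type theorem on annuli. A linear combination of them is balanced but fractional, and integrality is recovered at the minimum of a lattice of Propp~\cite{Pr93}. Larger faces are handled in the bipartite case by filling them with planar maps and transferring weights. Non-bipartite maps are reduced to bipartite ones by subdividing edges, and two small cases need further arguments. Balancedness has to be followed through each of these reductions.

\subsubsection*{Main results and outline of the article.}
We prove the theorem of Fusy and L\'ev\^eque (Theorem~\ref{thm:main}) by writing down the canonical orientation directly. Consider walks on the corners of the map in which a step either turns counterclockwise around a vertex or runs along an edge. Charge each walk its number of edges plus $d$ times its total turning, and let $D$ be the resulting distance to a fixed corner of the root-face. Then the weight of a half-edge $h$ is
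\begin{equation}\label{eq:formula}
w(h)=\frac{d-2}{2}+D(\sigma h)-D(\phi h),
\end{equation}
where $\sigma h$ and $\phi h$ are the two corners that can follow the corner on the right of $h$. None of the stages listed above is needed, and no value of $d$ plays a special role.

Section~\ref{sec:prelim} introduces the corner graph and turning numbers. Section~\ref{sec:geo} shows that~\eqref{eq:formula} characterizes the maps under study. The bijections are stated in Section~\ref{sec:bij}. Two propositions on mobiles used there are proved in Section~\ref{sec:proofs}; one of them is the general bijection for oriented maps, which we reprove. Besides elementary topology of surfaces, we rely only on Hopf's theorem on turning tangents. We do not revisit the generating functions that~\cite{FL} computes from the bijection.

\subsubsection*{Related ideas.}
The families of maps and mobiles, the local rule, and the use of rightmost walks come from~\cite{BF12,BF12b,DGL17,FL}, and the bijection we obtain is that of~\cite{FL}. Describing orientations and flows by potentials on a dual graph, with shortest paths giving the extreme one, is a classical idea~\cite{KNK93,Pr93}. Our potential can be seen as a real-valued version of the corner labelings modulo $d$ of~\cite{BF12c}; see~\cite{GKL19} for such labelings on surfaces. For simple triangulations, corner labels were compared with path lengths and winding numbers by Addario-Berry and Albenque~\cite{AA17}; see also~\cite{BHL19} for the torus. Turning numbers on surfaces were studied by Reinhart~\cite{Re60}. What we add is the cost function, and the observation that its distances yield the weights, the root condition and balancedness together.

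\section{Preliminaries}\label{sec:prelim}

\subsection{Maps and essential girth}
A \emph{toroidal map} $M$ is a graph embedded in the oriented torus $\RR^2/\Lambda$ so that its faces are open disks, up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. The \emph{essential girth} of $M$ is the length of a shortest cycle in its lift $M^\infty$ to $\RR^2$.

Let $H$ be the set of half-edges. For $h\in H$, let $\bar h$ be the opposite half-edge, $v(h)$ the vertex of $h$, and $f(h)$ the face on the right of $h$ as seen from $v(h)$. Let $\sigma h$ be the next half-edge counterclockwise around $v(h)$, and put $\phi h=\sigma\bar h$. Thus $\phi$ turns clockwise around the faces, and $\phi\bar h=\sigma h$.

A \emph{disk} of $M$ is a union $R$ of vertices, open edges and faces that is open and homeomorphic to an open disk. Its \emph{perimeter} is the number of half-edges $h$ such that $R$ contains $f(h)$ but not the edge of $h$. The contour of a disk of perimeter $d$ is called a \emph{$d$-angle}. Disks of $M^\infty$ are defined likewise and are required to be bounded. A disk of $M$ lifts to a disk of $M^\infty$ with the same perimeter. The boundary of the lift separates the plane, so it contains a cycle. Hence
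\begin{equation}\label{eq:perimeter}
\text{the perimeter of any disk of $M$ is at least the essential girth of $M$.}
\end{equation}

A map is \emph{face-rooted} if one face $f_0$ is distinguished. For $d\geq1$, let $\cL_d$ be the family of face-rooted toroidal maps of essential girth $d$ in which $f_0$ has degree $d$ and lies in no other disk of perimeter $d$. In the words of~\cite{FL}, the contour of $f_0$ is a \emph{maximal $d$-angle}.

\subsection{The corner graph}
Color the vertices of $M$ white and those of its dual $M^*$ black. Let $Q$ be the superposition of $M$ and $M^*$, in which each edge meets its dual at a vertex called its \emph{midpoint}. Each $h\in H$ gives two edges of $Q$ at that midpoint: the segment $S_h$ to $v(h)$, which is $h$ itself, and the segment $P_h$ to the black vertex in $f(h)$. The faces of $Q$ are quadrangles, one for each corner of $M$, and each has one white and one black corner. We give the name $h$ to the quadrangle on the right of $S_h$.

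The \emph{corner graph} $\Gamma$ is the dual of $Q$, directed as in Figure~\ref{fig:local}. Its set of \emph{nodes} is $H$, and two arcs leave each node:
\[
s_h\colon h\to\sigma h\quad\text{crossing }S_h,\qquad\qquad p_h\colon h\to\phi h\quad\text{crossing }P_h.
\]
Walks and cycles of $\Gamma$ and of its lift $\Gamma^\infty$ are always directed, and a cycle repeats no node. The \emph{length} $\ell(W)$ of a walk is its number of $p$-arcs. The $p$-arcs of a closed walk $W$ trace a closed walk of $M$ of length $\ell(W)$, and all closed walks of $M$ arise in this way.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95,font=\small]
\foreach \X in {0,7}{
\begin{scope}[xshift=\X cm]
\draw[gray] (-2,0)--(2,0) (0,-2)--(0,2);
\draw[fill=white] (-2,0) circle (3pt);
\draw[fill=white] (2,0) circle (3pt);
\fill (0,2) circle (3pt);
\fill (0,-2) circle (3pt);
\node[left] at (-2.1,0) {$v(h)$};
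\node[right] at (2.1,0) {$v(\bar h)$};
\node[below] at (0,-2.1) {$f(h)$};
\node[above] at (0,2.1) {$f(\bar h)$};
\end{scope}}
\node (a) at (-1.1,-1.1) {$h$};
\node (b) at (-1.1,1.1) {$\sigma h$};
\node (c) at (1.1,1.1) {$\bar h$};
\node (e) at (1.1,-1.1) {$\phi h$};
\draw[->,thick] (a)--node[left,pos=0.25]{$s_h$}(b);
\draw[->,thick] (a)--node[below,pos=0.25]{$p_h$}(e);
\draw[->,thick] (c)--node[right,pos=0.25]{$s_{\bar h}$}(e);
\draw[->,thick] (c)--node[above,pos=0.25]{$p_{\bar h}$}(b);
\node[above] at (-0.55,0) {$S_h$};
\node[right] at (0,-0.55) {$P_h$};
\begin{scope}[xshift=7cm]
\draw[->,thick] (-1.2,-1.2) node[below left]{$m_h$}--(-0.05,-0.05);
\draw[->,thick] (1.2,1.2) node[above right]{$m_{\bar h}$}--(0.05,0.05);
\draw[->,thick] (0,0)--(-1.2,1.2) node[above left]{$m_{\sigma h}$};
\draw[->,thick] (0,0)--(1.2,-1.2) node[below right]{$m_{\phi h}$};
\end{scope}
\end{tikzpicture}
\caption{The neighborhood of a midpoint, with $Q$ in gray. Left: the arcs of $\Gamma$. Right: the diagonals that define turning numbers.}
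\label{fig:local}
\end{figure}

The faces of $\Gamma$ are called \emph{cells}; there is one for each vertex, edge and face of $M$. A vertex-cell is bounded by a counterclockwise cycle of $s$-arcs, and a face-cell by a clockwise cycle of $p$-arcs. Since $\Gamma$ is connected and every arc lies on a cycle, $\Gamma$ is strongly connected. The two arcs leaving a node are consecutive around it, with $s_h$ on the left, so that:
\begin{equation}\label{eq:sides}
\begin{array}{l}
\text{if a cycle uses $s_h$, then $p_h$ leaves it on the right;}\\
\text{if a cycle uses $p_h$, then $s_h$ leaves it on the left.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:disks}
The clockwise contractible cycles $Z$ of $\Gamma$ correspond to the disks $R$ of $M$. The cells inside $Z$ are those of the vertices, edges and faces in $R$, and $\ell(Z)$ is the perimeter of $R$. The same holds for $\Gamma^\infty$ and $M^\infty$.
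\end{lemma}
\begin{proof}
Let $R$ be a union of vertices, edges and faces, and let $\hat R$ be the union of their closed cells. An $s$-arc has a vertex-cell on its left and an edge-cell on its right. A $p$-arc has an edge-cell on its left and a face-cell on its right. So $\hat R$ lies to the right of all its boundary arcs if and only if $R$ contains the edges at each of its vertices and the faces along each of its edges, that is, if and only if $R$ is open. In that case the other cells form a regular neighborhood of the complement of $R$, and $\hat R$ is $R$ with a collar along its contour removed. Thus $\hat R$ is a closed disk exactly when $R$ is an open disk. Its boundary arcs $p_h$ are those counted by the perimeter.
\end{proof}

\subsection{Turning numbers}
In the quadrangle $h$, draw the diagonal $m_h$ between the two midpoints, directed toward the midpoint on $S_h$. (These diagonals form the medial graph of $M$.) We fix a drawing in the flat torus in which the diagonals are smooth and meet at right angles at every midpoint. From $m_h$ one continues to $m_{\sigma h}$ by a quarter turn to the left, and to $m_{\phi h}$ by a quarter turn to the right. Let $\kappa(h)$ be the total signed curvature of $m_h$ divided by $2\pi$, and put
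\[
\theta(s_h)=\kappa(h)+\tfrac14,\qquad \theta(p_h)=\kappa(h)-\tfrac14 .
\]
Functions on arcs are extended to walks by summation, and are lifted to $\Gamma^\infty$.

A walk can be redrawn as a smooth curve by following the diagonals of its nodes and rounding off the quarter turns. For a closed walk $W$, the sum $\theta(W)$ is the number of counterclockwise turns made by the tangent of this curve, so it is an \emph{integer}. If a walk repeats no node, then its curve is simple, because the rounding separates two passages through the same midpoint.

\begin{lemma}\label{lem:turn}
\emph{(i)} A contractible cycle of $\Gamma$, or a cycle of $\Gamma^\infty$, has $\theta=1$ if it is counterclockwise and $\theta=-1$ if it is clockwise.

\emph{(ii)} Let $W$ be a non-contractible closed walk of $\Gamma$ whose bi-infinite lift to $\Gamma^\infty$ repeats no node. Then $\theta(W)=0$. This applies to every non-contractible cycle.
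\end{lemma}
\begin{proof}
Part (i) is Hopf's theorem~\cite{Ho35}: the tangent of a smooth simple closed plane curve, traversed counterclockwise, makes exactly one counterclockwise turn. For (ii) we borrow his secant argument. The lift is a smooth injective curve $x\colon\RR\to\RR^2$ with $x(t+1)=x(t)+\lambda$ for some $\lambda\neq0$. For each $u\in(0,1]$, the direction of $x(t+u)-x(t)$ is a $1$-periodic function of $t$, hence a loop in the unit circle. This loop is constant for $u=1$, and it tends uniformly to the direction of $x'(t)$ as $u\to0$. So the latter has degree $0$.
\end{proof}

\section{Geodesic orientations on the torus}\label{sec:geo}
Fix $d\geq1$ and a face-rooted toroidal map $M$ whose root-face $f_0$ has degree $d$. Let $Z_0$ be the cycle of $\Gamma$ around the cell of $f_0$, and let $h_0$ be one of its nodes.

\subsection{Biorientations and costs}
A \emph{$\ZZ$-biorientation} of $M$ is a function $w\colon H\to\ZZ$. A half-edge $h$ is \emph{outgoing} if its \emph{weight} $w(h)$ is positive, and \emph{ingoing} otherwise. The \emph{selected} arc at $h$ is $p_h$ if $h$ is outgoing, and $s_h$ if $h$ is ingoing. Following selected arcs means leaving each vertex by the rightmost outgoing half-edge, so we call such a walk a \emph{rightmost walk}. We say that $w$ is \emph{right} if $Z_0$ is the unique cycle of selected arcs. Equivalently, as in~\cite{FL}, every vertex has an outgoing half-edge and every rightmost walk ends up circling $f_0$ clockwise.

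The \emph{slack} of the arcs is defined by
\[
r(s_h)=\max(w(h),0),\qquad r(p_h)=\max(-w(h),0),
\]
so that $w(h)=r(s_h)-r(p_h)$. An arc of slack $0$ is \emph{tight}. The selected arc at $h$ is always tight, and it is $s_h$ whenever $s_h$ is tight. Any function from arcs to non-negative integers that vanishes on at least one arc out of each node is the slack of a unique $w$.

The \emph{cost} of an arc or a walk is
\[
c=\ell+d\,\theta .
\]
We call $w$ \emph{$d$-geodesic} if there is a function $D\colon H\to\RR$ such that
\begin{equation}\label{eq:geo}
r(a)=c(a)+D(y)-D(x)\qquad\text{for every arc } a\colon x\to y .
\end{equation}
In that case $r(W)=c(W)$ for every closed walk $W$. Also, since $c(s_h)-c(p_h)=d/2-1$, the weights are given by~\eqref{eq:formula}.

\begin{lemma}\label{lem:cost}
If $M$ has essential girth $d$, then every cycle of $\Gamma$ has non-negative cost. The cycles of cost $0$ are the clockwise cycles around disks of perimeter $d$.
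\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:turn}. A counterclockwise contractible cycle costs $\ell+d>0$. A non-contractible cycle costs $\ell$, which is positive since a cycle without $p$-arcs bounds a vertex-cell. A clockwise contractible cycle costs $\ell-d$, and we conclude by Lemma~\ref{lem:disks} and~\eqref{eq:perimeter}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:geo}
The map $M$ has a right $d$-geodesic $\ZZ$-biorientation if and only if $M\in\cL_d$. This biorientation is then unique. It is given by~\eqref{eq:formula}, where $D(h)$ is the least cost of a walk from $h$ to $h_0$.
\end{proposition}
\begin{proof}
\emph{Construction.} Let $M\in\cL_d$. By Lemma~\ref{lem:cost} and strong connectivity, the least cost $D(h)$ is well defined. Define $r$ by~\eqref{eq:geo}. Then $r\geq0$, and from each node $x$ a cheapest walk $B_x$ to $h_0$ uses only arcs with $r=0$. Moreover $r(Z_0)=c(Z_0)=0$, so $r$ vanishes on $Z_0$. Hence $r$ vanishes on at least one arc out of every node, including $h_0$. For an arc $a\colon x\to y$, choose any walk $A$ from $h_0$ to $x$. Then
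\begin{equation}\label{eq:integer}
r(a)=r(A\,a\,B_y)-r(A\,B_x)=c(A\,a\,B_y)-c(A\,B_x).
\end{equation}
This is an integer, since both walks are closed. So $r$ is the slack of a $d$-geodesic $\ZZ$-biorientation $w$.

\emph{The biorientation $w$ is right.} Let $Z$ be a cycle of selected arcs; at least one exists. We have $c(Z)=r(Z)=0$, so $Z$ runs clockwise around a disk of perimeter $d$. By~\eqref{eq:sides}, an arc from a node $h$ of $Z$ to the outside must be $s_h$, with $p_h$ on $Z$. But then $p_h$ is selected, so $s_h$ is not tight. Thus a walk of tight arcs starting on $Z$ never goes outside $Z$. One such walk goes to $h_0$ and then around $Z_0$. Hence the cell of $f_0$ is inside $Z$, and $Z=Z_0$ because $M\in\cL_d$.

\emph{Necessity.} Let $w$ be any right $d$-geodesic $\ZZ$-biorientation of $M$. A cycle of length $k$ in $M^\infty$ encloses a disk of perimeter $k$. The corresponding cycle of $\Gamma^\infty$ projects to a closed walk $W$ with $k-d=c(W)=r(W)\geq0$. So the essential girth is at least $d$, and it equals $d$ by~\eqref{eq:perimeter} applied to $f_0$.

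Now let $Z$ be the clockwise cycle around a disk of perimeter $d$ containing $f_0$. Since $r(Z)=c(Z)=0$, all arcs of $Z$ are tight. By~\eqref{eq:sides}, an arc from a node $h$ of $Z$ to the inside must be $p_h$, with $s_h$ on $Z$. But then $s_h$ is tight, so $p_h$ is not selected. Thus a rightmost walk starting on $Z$ uses no arc strictly inside $Z$. It eventually uses all arcs of $Z_0$, and these lie on or inside $Z$. Hence $Z=Z_0$, and $M\in\cL_d$.

\emph{Uniqueness.} With $w$ as in the previous step, normalize the function $D$ in~\eqref{eq:geo} by $D(h_0)=0$. Any walk $W$ from $h$ to $h_0$ has $c(W)=D(h)+r(W)\geq D(h)$, with equality for the rightmost walk. So $D(h)$ is the least cost, and $w$ is determined by~\eqref{eq:formula}.
\end{proof}

\begin{example}
Take $d=3$ and the triangulation with one vertex, three edges and two faces, drawn with sixfold symmetry. Then $\kappa$ is constant, and equals $-1/12$ by Lemma~\ref{lem:turn}(i). So $s$-arcs cost $1/2$ and $p$-arcs cost $0$. The distance $D$ is $0$ on the three nodes of $Z_0$ and $1/2$ on the other three, and~\eqref{eq:formula} gives them the weights $1$ and $0$ respectively.
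\end{example}

\subsection{Bipartite case}

\begin{lemma}\label{lem:parity}
Let $d$ be even and $M\in\cL_d$. The weights given by Proposition~\ref{prop:geo} are all even if and only if $M$ is bipartite.
\end{lemma}
\begin{proof}
Every closed walk $W$ of $\Gamma$ satisfies $r(W)=c(W)\equiv\ell(W)\pmod 2$. If the weights are even, then all closed walks of $M$ have even length. If $M$ is bipartite, then all closed walks of $\Gamma$ have even cost, so all slacks are even by~\eqref{eq:integer}.
\end{proof}

\section{Bijective results}\label{sec:bij}

\subsection{Terminology for mobiles}
A \emph{$\ZZ$-bimobile} is a toroidal map with one face whose vertices are black or white; adjacent vertices may have the same color. Black vertices may carry dangling half-edges called \emph{buds}, which count toward their degree. All other half-edges have integer weights, positive at white vertices and non-positive at black vertices. The weight of a vertex or an edge is the total weight of its half-edges. The \emph{excess} is the number of half-edges at white vertices minus the number of buds.

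Let $\cV_d$ be the family of $\ZZ$-bimobiles in which
\begin{itemize}
\item each white vertex has weight $d$,
\item each edge has weight $d-2$,
\item each black vertex of degree $i$ has weight $d-i$.
\end{itemize}
The first two conditions force all weights to lie in $\{-2,\dots,d\}$. A member of $\cV_d$ with $e$ edges and excess $\epsilon$ has $e-1$ vertices by Euler's formula, and its black degrees sum to $2e-\epsilon$. Summing weights over edges and over vertices gives $(d-2)e=d(e-1)-(2e-\epsilon)$. Hence \emph{every member of $\cV_d$ has excess $d$}.

Let $C$ be a cycle of a $\ZZ$-bimobile, with a direction of traversal. It is non-contractible, since there is only one face. Let $\gamma_R^\circ(C)$ be the total weight of the half-edges attached on the right of $C$ at its white vertices. Let $\gamma_R^\bullet(C)$ be the total weight \emph{plus the number} of the half-edges attached on the right of $C$ at its black vertices, a bud counting as a half-edge of weight $0$. Define $\gamma_L^\circ(C)$ and $\gamma_L^\bullet(C)$ in the same way on the left, and put
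\[
\gamma(C)=\gamma_R^\circ(C)+\gamma_R^\bullet(C)-\gamma_L^\circ(C)-\gamma_L^\bullet(C).
\]
The bimobile is \emph{balanced} if $\gamma(C)=0$ for every cycle $C$. The balanced members of $\cV_d$ form the family $\Bal$.

\subsection{The mapping $\Phi_+$}
Let $w$ be a right $\ZZ$-biorientation of $M$. We draw $T=\Phi_+(M,w)$ inside $Q$, using the local rule of~\cite{BF12b,FL}. Its vertices are the white vertices and the black vertices other than the vertex $b_0$ in $f_0$. For each $h\in H$:
\begin{itemize}
\item if $h$ is ingoing, keep the segment $P_h$, with weight $w(h)$;
\item if $h$ is outgoing, keep the segment $S_h$, with weight $w(h)$, and, unless $f(h)=f_0$, keep the black end of $P_h$ as a bud.
\end{itemize}
The segments kept for $h$ and $\bar h$ form one edge of $T$. We therefore identify the non-bud half-edges of $T$ with $H$. Each non-root face of $M$ becomes a black vertex of the same degree. The next two propositions are proved in Section~\ref{sec:proofs}. The first is known~\cite{BC11,FL}.

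\begin{proposition}\label{prop:phi}
For $d\geq1$, the mapping $\Phi_+$ is a bijection from toroidal maps with a root-face of degree $d$ and a right $\ZZ$-biorientation to $\ZZ$-bimobiles of excess $d$.
\end{proposition}

\begin{proposition}\label{prop:bal}
Let $M$ have a root-face of degree $d$ and a right $\ZZ$-biorientation $w$. Then $w$ is $d$-geodesic if and only if $\Phi_+(M,w)\in\Bal$.
\end{proposition}

\subsection{Bijections for toroidal maps of essential girth $d$}

\begin{theorem}[Fusy and L\'ev\^eque]\label{thm:main}
For every $d\geq1$, the families $\cL_d$ and $\Bal$ are in bijection. The non-root faces of a map correspond to the black vertices of its bimobile, with the same degrees, and its vertices correspond to the white vertices.
\end{theorem}
\begin{proof}
All members of $\Bal$ have excess $d$. So, by Propositions~\ref{prop:phi} and~\ref{prop:bal}, $\Phi_+$ restricts to a bijection onto $\Bal$ from the pairs $(M,w)$ in which the root-face has degree $d$ and $w$ is right and $d$-geodesic. By Proposition~\ref{prop:geo}, forgetting $w$ is a bijection from these pairs to $\cL_d$.
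\end{proof}

The weights~\eqref{eq:formula} thus form the only right $\ZZ$-biorientation of $M$ whose bimobile is in $\Bal$. In particular they do not depend on the drawing or on $h_0$, and the bijection is the one in~\cite{FL}.

For $b\geq1$, let $\hat\cV_b^{Bal}$ be the family of $\ZZ$-bimobiles that belong to $\cV_{2b}^{Bal}$ once all weights are doubled. Their white vertices have weight $b$, their edges have weight $b-1$, and each black vertex has an even degree $2i$ and weight $b-i$. The other three bijections of~\cite{FL} for maps of given essential girth now follow.

\begin{corollary}
The following families are in bijection, non-root faces corresponding to black vertices of the same degree:
\begin{enumerate}
\item[(i)] for $b\geq1$, the bipartite maps in $\cL_{2b}$, and $\hat\cV_b^{Bal}$;
\item[(ii)] for $d\geq3$, the $d$-angulations in $\cL_d$, and the members of $\Bal$ whose black vertices all have degree $d$;
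\item[(iii)] for $b\geq2$, the bipartite $2b$-angulations in $\cL_{2b}$, and the members of $\hat\cV_b^{Bal}$ whose black vertices all have degree $2b$.
\end{enumerate}
In \emph{(ii)} and \emph{(iii)}, all half-edges at black vertices have weight $0$.
\end{corollary}
\begin{proof}
For (i), combine Theorem~\ref{thm:main} with Lemma~\ref{lem:parity} and halve the weights. Parts (ii) and (iii) follow by restricting the degrees. There each black vertex has weight $0$, and this weight is a sum of non-positive terms.
\end{proof}

\section{Proofs of the bijections}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:phi}}
The inverse of $\Phi_+$ is the usual closure by matching parentheses~\cite{Sc98,BC11,BF12}. We verify this directly.

\medskip\noindent\emph{From maps to bimobiles.}
Let $w$ be right and $T=\Phi_+(M,w)$. Erase from $Q$ the segments $S_h$ with $h$ ingoing. What remains, $T^+$, consists of $T$, the vertex $b_0$, and the segments $P_h$ with $h$ outgoing, which we call \emph{chords}. There are $d$ chords at $b_0$, and the others extend the buds.

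Every vertex of $M$ has an outgoing half-edge. So $T^+$ has one face $\Delta_h$ for each outgoing $h$, a disk formed by the quadrangle $h$ and the quadrangles of the run of ingoing half-edges just before $h$ around $v(h)$. A rightmost walk in $\Delta_h$ proceeds to the node $h$ and exits across the chord $P_h$. Since $w$ is right, the graph dual to the chords is a cycle around $b_0$ with trees attached, directed toward the cycle. Gluing the faces $\Delta_h$ along the chords and adding $b_0$ therefore gives a single disk. So $T$ has one face, and it is a $\ZZ$-bimobile of excess $d$. Moreover, each chord $P_h$ that extends a bud separates $\Delta_h$ from $b_0$ within the face of $T$.

\medskip\noindent\emph{Recovering the chords.}
In any $\ZZ$-bimobile, attach a \emph{stem} for each half-edge at a white vertex. It is placed at the midpoint of the edge, on the right as seen from that vertex. The \emph{tour} of the bimobile is the walk around its face, keeping the face on the right. Along the tour, each white corner is immediately followed by a stem, and each stem is immediately preceded by a white corner.

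In $T^+$, the chord $P_h$ ends at the stem of $h$, and $\Delta_h$ is the face met just before this stem. So the chords have the following property.
\begin{itemize}
\item[$(*)$] They join, without crossings, each bud to a different stem and the $d$ remaining stems to $b_0$. For a chord from a bud, the part of the tour going from the bud to the stem lies \emph{beneath} the chord, that is, on the side not containing $b_0$.
\end{itemize}
Every $\ZZ$-bimobile of excess $d$ has exactly one system of chords satisfying $(*)$. Indeed, as long as there are buds, some bud is directly followed by a stem in the cyclic sequence of buds and stems. These two must be joined: otherwise the stem lies beneath the chord of the bud, and its own chord would have to come from a bud between the two. Removing the pair gives existence and uniqueness by induction. Thus $T$ determines $T^+$. Since $T^+$ contains $M^*$ and all the weights, $\Phi_+$ is injective.

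\medskip\noindent\emph{From bimobiles to maps.}
Let $T$ be any $\ZZ$-bimobile of excess $d$. Add a black vertex $b_0$ and the chords given by $(*)$, and call the result $T^+$. Its faces are the $d$ faces at $b_0$, one just before each stem joined to $b_0$, and one face immediately beneath each other chord, just before the stem of that chord. So every face of $T^+$ comes just before exactly one stem, and hence has exactly one white corner.

Erasing the white vertices and their half-edges therefore merges the faces around each white vertex into a disk. This leaves a toroidal map in which the midpoints have degree $2$. Forget the midpoints, and let $M$ be the dual map, rooted at the face containing $b_0$. We draw $M$ on the white vertices, so that the erased half-edges are among its half-edges. Each chord arrives just on the right of an erased half-edge $h$, so it is $P_h$. The other segments $P_h$ are the half-edges of $T$ at black vertices. Thus each half-edge $h$ of $M$ receives one weight $w(h)$ from $T$, and $T^+$ is the map obtained from $(M,w)$ in the first step.

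A rightmost walk leaves each face of $T^+$ across the chord of the stem that follows this face. So it crosses chords from beneath until it reaches a face at $b_0$, and then it circles $b_0$. Hence $w$ is right, and $\Phi_+(M,w)=T$.\qed

\subsection{Proof of Proposition~\ref{prop:bal}}
Let $T=\Phi_+(M,w)$, and view $\omega=r-c$ as a real $1$-cochain on the toroidal map $\Gamma$. By definition, $w$ is $d$-geodesic if and only if $\omega$ is a coboundary.

\medskip\noindent\emph{Local conditions.}
We sum $\omega$ around each cell, using Lemma~\ref{lem:turn}(i) for vertices and faces.
\begin{itemize}
\item For a vertex $v$, the sum is (weight of $v$ in $T$) $-\,d$.
\item For a non-root face of degree $i$, the sum is $d-i\,-$ (weight of its black vertex in $T$). For $f_0$ the sum is $0$, because $r(Z_0)=c(Z_0)=0$.
\item For an edge $\{h,\bar h\}$, the sum is $\omega(s_h)-\omega(p_h)+\omega(s_{\bar h})-\omega(p_{\bar h})=w(h)+w(\bar h)-(d-2)$.
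\end{itemize}
So $T\in\cV_d$ if and only if $\omega$ is a cocycle. Both conditions in the proposition imply this, and we assume it from now on. Then $\omega$ defines a linear form on the first homology group of the torus, and $\omega$ is a coboundary if and only if this form is zero. The cycles of $T$ generate that group, because $T$ is a toroidal map. It remains to prove the following.

\begin{claim}
Every cycle $C$ of $T$ satisfies $\gamma(C)=2\,\omega([C])$, where $[C]$ is its homology class.
\end{claim}

\noindent\emph{A walk along $C$.}
We build a closed walk $W$ of $\Gamma$ that passes to the right of the white vertices of $C$ and to the left of its black vertices. Suppose that $C$ enters a vertex $u$ by the half-edge $g$ and leaves it by $h$. The \emph{piece} of $W$ at $u$ goes from $\sigma g$ to $h$ by $s$-arcs if $u$ is white, and from $\phi g$ to $h$ by $p$-arcs if $u$ is black, repeating no node. The next piece starts at $\sigma\bar h=\phi h$ if the next vertex is white, and at $\phi\bar h=\sigma h$ if it is black. We join the two pieces by a \emph{link}, which is the arc $p_h$ in the first case and $s_h$ in the second. The walk $W$ follows the boundaries of the cells crossed by $C$, so it is homotopic to $C$.

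Lift $C$ to a simple periodic line in the plane, and lift $W$ along it. The nodes of a piece are distinct quadrangles at a vertex of the line. They lie on the right of the line if this vertex is white, and on the left if it is black. A quadrangle lies on one side only, and has only one corner of each color. So the lift of $W$ repeats no node, and $\theta(W)=0$ by Lemma~\ref{lem:turn}(ii).

Let $W'$ be the walk built in the same way from $C$ traversed backward, and put $\eta=r-\ell=\omega+d\theta$. Then
\[
2\,\omega([C])=\omega(W)-\omega(W')=\eta(W)-\eta(W').
\]

\noindent\emph{Contribution of the pieces.}
The values of $\eta$ are
\[
\begin{array}{c|cc}
 & \eta(s_h) & \eta(p_h)\\ \hline
h\text{ outgoing} & w(h) & -1\\
h\text{ ingoing} & 0 & -w(h)-1
\end{array}
\]
Thus an $s$-arc contributes the weight of the half-edge of $T$ that it crosses, if there is one. A $p$-arc contributes $-1$ minus the weight of the half-edge or bud that it crosses. So the pieces of $W$ contribute $\gamma_R^\circ(C)-\gamma_L^\bullet(C)$, and those of $W'$ contribute $\gamma_L^\circ(C)-\gamma_R^\bullet(C)$. The difference is $\gamma(C)$.

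\medskip\noindent\emph{Contribution of the links.}
Consider an edge of $C$ traversed from $h$ to $\bar h$. If both ends are white, its links in $W$ and $W'$ both have $\eta=-1$. If both ends are black, both links have $\eta=0$. If it goes from white to black, it contributes
\[
\eta(s_h)-\eta(p_{\bar h})=w(h)+w(\bar h)+1=d-1
\]
to $\eta(W)-\eta(W')$. Symmetrically, an edge from black to white contributes $-(d-1)$. The last two kinds of edges are equally numerous on $C$, so the links cancel. This proves the claim, and with it the proposition.\qed

\begin{remark}
The same method gives the main existence result of~\cite{FL}: every toroidal $d$-angulation of essential girth $d$ has a balanced $\frac{d}{d-2}$-orientation. Root it at any face. The construction step of Proposition~\ref{prop:geo} uses only the girth, so it provides a $d$-geodesic $w$. The cycles around face-cells have cost $0$, hence $w\geq0$. The cycles around vertex-cells show that each vertex has weight $d$, and~\eqref{eq:formula} shows that each edge has weight $d-2$. Finally, consider a non-contractible cycle of $M$ of length $k$. The cycle of $\Gamma$ along either of its sides has cost $k$, and its slack is the total weight attached on that side. So both sides carry weight $k$.
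\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AA17} L.~Addario-Berry and M.~Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.} 45, 2017.

\bibitem{BHL19} V.~Beffara, C.~B. Huynh and B.~L\'ev\^eque. Scaling limits for random triangulations on the torus. arXiv:1905.01873, 2019.

\bibitem{Be07} O.~Bernardi. Bijective counting of tree-rooted maps and shuffles of parenthesis systems. \emph{Electron. J. Combin.} 14, 2007.

\bibitem{BC11} O.~Bernardi and G.~Chapuy. A bijection for covered maps, or a shortcut between Harer--Zagier's and Jackson's formulas. \emph{J. Combin. Theory Ser. A} 118, 2011.

\bibitem{BF12} O.~Bernardi and \'E.~Fusy. A bijection for triangulations, quadrangulations, pentagulations, etc. \emph{J. Combin. Theory Ser. A} 119, 2012.

\bibitem{BF12b} O.~Bernardi and \'E.~Fusy. Unified bijections for maps with prescribed degrees and girth. \emph{J. Combin. Theory Ser. A} 119, 2012.

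\bibitem{BF12c} O.~Bernardi and \'E.~Fusy. Schnyder decompositions for regular plane graphs and application to drawing. \emph{Algorithmica} 62, 2012.

\bibitem{BDG04} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.} 11, 2004.

\bibitem{DGL17} V.~Despr\'e, D.~Gon\c{c}alves and B.~L\'ev\^eque. Encoding toroidal triangulations. \emph{Discrete Comput. Geom.} 57, 2017.

\bibitem{FL} \'E.~Fusy and B.~L\'ev\^eque. Orientations and bijections for toroidal maps with prescribed face-degrees and essential girth. \emph{J. Combin. Theory Ser. A} 175, 2020. arXiv:1807.00522.

\bibitem{GKL19} D.~Gon\c{c}alves, K.~Knauer and B.~L\'ev\^eque. On the structure of Schnyder woods on orientable surfaces. \emph{J. Comput. Geom.} 10, 2019.

\bibitem{Ho35} H.~Hopf. \"Uber die Drehung der Tangenten und Sehnen ebener Kurven. \emph{Compositio Math.} 2, 1935.

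\bibitem{KNK93} S.~Khuller, J.~Naor and P.~Klein. The lattice structure of flow in planar graphs. \emph{SIAM J. Discrete Math.} 6, 1993.

\bibitem{Pr93} J.~Propp. Lattice structure for orientations of graphs. Manuscript, 1993. arXiv:math/0209005.

\bibitem{Re60} B.~L. Reinhart. The winding number on two manifolds. \emph{Ann. Inst. Fourier} 10, 1960.

\bibitem{Sc98} G.~Schaeffer. \emph{Conjugaison d'arbres et cartes combinatoires al\'eatoires}. PhD thesis, Universit\'e Bordeaux~I, 1998.

\bibitem{Tu63} W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15, 1963.

\end{thebibliography}

\end{document}
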